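\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Steklov isospectral domains]{Steklov isospectral domains in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether the Steklov spectrum determines a bounded Euclidean domain of dimension at least three. The answer is negative for domains whose boundary is everywhere differentiable, smooth away from one point, and locally a graph with any prescribed modulus of continuity weaker than Lipschitz. In fact, any finitely many smooth domains become Steklov isospectral after each is modified near a single boundary point, and this can be done in a continuum of noncongruent ways. The construction combines: 1. oscillations of the boundary that imitate a weight; 2. concentrating weights, which create new eigenvalues and move the existing ones independently; 3. an iteration over spectral windows of geometrically growing size. Weyl's law shows that the theorem does not extend to the Lipschitz modulus. Whether some noncongruent Lipschitz domains are Steklov isospectral in these dimensions remains open.
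\end{abstract}

\maketitle

\section{Introduction}

Inverse spectral problems ask which features of an object are encoded in the eigenvalues of an operator attached to it. Different objects with equal spectra are of particular interest, since they mark the limits of every reconstruction method. The best known question of this kind was posed by Kac \cite{Kac} for the Dirichlet Laplacian, and answered in the negative by Gordon, Webb and Wolpert \cite{GWW}. When measurements are made on the boundary, as in electrical impedance tomography, the relevant operator is the Dirichlet-to-Neumann map. It sends a function on $\partial\Omega$ to the outer normal derivative of its harmonic extension to the bounded domain $\Omega\subset\R^n$. Its eigenvalues
\[
0=\sigma_0(\Omega)<\sigma_1(\Omega)\le\sigma_2(\Omega)\le\dots\to\infty,
\]
repeated according to multiplicity, are the numbers $\sigma$ for which the \emph{Steklov problem}
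\begin{equation}\label{eq:steklov}
\begin{aligned}
\Delta u&=0&&\text{in }\Omega,\\
\partial_\nu u&=\sigma u&&\text{on }\partial\Omega
\end{aligned}
\end{equation}
has a nonzero solution. Here and below, a domain is a connected open set. Two domains are \emph{Steklov isospectral} if these sequences coincide. The inverse Steklov problem asks whether such domains must be congruent; see the surveys \cite{GP,CGGS}. The basic positive information comes from Weyl's law.

\begin{theorem}[Rozenblum \cite{Roz}]\label{thm:weyl}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain with connected Lipschitz boundary. Then
\[
\lim_{\sigma\to\infty}\sigma^{1-n}\,\#\{k:\sigma_k(\Omega)\le\sigma\}=c_n|\partial\Omega|,
\]
where $|\partial\Omega|$ is the surface area and $c_n>0$ depends only on $n$.
\end{theorem}

The earlier results closest to the present work fall into three groups.
\begin{itemize}
\item \emph{Spectral invariants.} The Steklov spectrum of a smooth surface determines the number and the lengths of its boundary components \cite{GPPS}. Polterovich and Sher \cite{PS} computed heat invariants, and showed that a ball in $\R^3$ is determined by its spectrum among smooth domains with connected boundary. For Weyl's law on rough planar domains, see \cite{KLP}.
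\item \emph{Isospectral examples.} Gordon, Herbrich and Webb \cite{GHW} constructed Steklov isospectral Riemannian manifolds. Recently Hu, Shi and Tang \cite{HST} found noncongruent Steklov isospectral domains in the plane. They combine Sunada's method with conformal mappings, a tool that is specific to dimension two.
\item \emph{Flexibility of the spectrum.} Finitely many Neumann eigenvalues of a domain can be prescribed \cite{CdV}, and so can the essential Neumann spectrum \cite{HSS}. Jammes \cite{Jam} prescribed finitely many Steklov eigenvalues of a manifold within a conformal class. Weighted Steklov problems are limits of unweighted problems on domains with oscillating boundaries \cite{BN,FL,KL}.
\end{itemize}

To our knowledge, no noncongruent Steklov isospectral domains in $\R^n$, $n\ge3$, have been available in any regularity class. In this article we construct such domains in every dimension $n\geq3$. Their boundaries fail to be Lipschitz at only one point, and by as little as one wishes in terms of the modulus of continuity.

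The meaning of \eqref{eq:steklov} for these domains is the usual one. Suppose that $\Omega$ is bounded and is a smooth domain near each boundary point but one. Then every $u\in H^1(\Omega)$ has a trace almost everywhere on $\partial\Omega$. We call $\Omega$ \emph{admissible} if the trace is a compact operator $H^1(\Omega)\to L^2(\partial\Omega)$ and
\begin{equation}\label{eq:coercive}
\norm{u}_{H^1(\Omega)}^2\le C\Big(\int_\Omega|\nabla u|^2\,dx+\int_{\partial\Omega}u^2\,dS\Big),\qquad u\in H^1(\Omega).
\end{equation}
On an admissible domain the weak problem
\[
\int_\Omega\nabla u\cdot\nabla\phi\,dx=\sigma\int_{\partial\Omega}u\phi\,dS\qquad\text{for all }\phi\in H^1(\Omega)
\]
has discrete spectrum, and the eigenvalues $\sigma_k(\Omega)$ are given by the min--max principle.

\subsection{Main results}

Throughout the article, $\omega\colon(0,\infty)\to(0,\infty)$ is a nondecreasing function with
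\begin{equation}\label{eq:omega}
\lim_{t\to0}\omega(t)/t=\infty.
\end{equation}

\begin{theorem}\label{thm:main}
For $i=1,\dots,N$, let $D_i\subset\R^{n_i}$, $n_i\ge3$, be a smooth bounded domain and let $p_i\in\partial D_i$. Let $\eps>0$. Then there are a sequence $(s_k)_{k\ge0}$ and, for each $i$, a family $\mathcal F_i$ of continuum many admissible domains in $\R^{n_i}$ with pairwise different volumes, such that every $\Omega\in\mathcal F_i$ has the following properties:
\begin{enumerate}[(i)]
\item\label{it:close} $\Omega$ is the image of $D_i$ under a homeomorphism of $\R^{n_i}$ that is the identity outside the ball $B(p_i,\eps)$, and $\big||\partial\Omega|-|\partial D_i|\big|<\eps$.
\item\label{it:reg} $\partial\Omega$ is smooth away from $p_i$. Near $p_i$, in suitable Cartesian coordinates, $\Omega$ is the subgraph of an everywhere differentiable function $f$ with
\[
|f(x')-f(y')|\le\omega(|x'-y'|),\qquad x'\neq y'.
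\]
\item\label{it:spec} $\sigma_k(\Omega)=s_k$ for all $k\ge0$.
\end{enumerate}
\end{theorem}

Taking a single ball and $\omega(t)=t\log(e+1/t)$ gives the following answer to the inverse Steklov problem.

\begin{corollary}
For every $n\ge3$ there are continuum many pairwise noncongruent, Steklov isospectral, admissible domains in $\R^n$. They are homeomorphic to a ball. Their boundaries are everywhere differentiable, of class $C^{0,\gamma}$ for every $\gamma<1$, and smooth away from one point.
\end{corollary}

\begin{remark}
Some comments on the scope of Theorem~\ref{thm:main} and on its proof are in order.
\begin{enumerate}[(i)]
\item The theorem does not produce Lipschitz or smooth examples. For those classes the question remains open when $n\ge3$.
\item The domains $D_i$ are arbitrary. Thus, in the class described by \ref{it:reg}, the Steklov spectrum determines neither the volume, nor the surface area, nor the number of boundary components, nor the dimension.
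\item Since $\partial\Omega$ is locally a continuous graph, functions smooth up to the boundary are dense in $H^1(\Omega)$. The trace is therefore the unique continuous extension of the restriction map, and no choice of boundary condition at $p_i$ is involved.
\item The assumption $n\ge3$ enters through the weights $r^{-1}b(x'/r)$ on the boundary. Their total mass is of order $r^{n-2}$, so they leave the existing eigenvalues almost unchanged as $r\to0$. They nevertheless carry eigenvalues of their own.
\item The idea of imitating a weight by oscillations is taken from \cite{BN,FL,KL}. Adding spectrum by means of many small resonators goes back to \cite{CdV,HSS}, and our concentrating weights are a boundary analogue of the conformal attachment of spheres in \cite{CE}. The splitting of multiple eigenvalues is a classical argument \cite{Uhl}. Generic independence of squared eigenfunctions, which underlies Lemma~\ref{lem:open}, was established for the Dirichlet Laplacian in \cite{PrS} by another method. We prove all the versions that we use.
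\end{enumerate}
\end{remark}

The Lipschitz modulus, which \eqref{eq:omega} just excludes, is out of reach for a statement of this generality.

\begin{proposition}\label{prop:optimal}
The conclusion of Theorem~\ref{thm:main} is false in general for $\omega(t)=t$.
\end{proposition}

\subsection{Organization of the article}
Section~\ref{sec:prelim} collects facts about weighted Steklov eigenvalues and a model problem in the half-space. Section~\ref{sec:ripples} introduces the boundary perturbations and treats their limits. In Section~\ref{sec:weights} we determine the effect of concentrating weights on the spectrum. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Proposition~\ref{prop:optimal} in Section~\ref{sec:optimal}. Appendix~\ref{sec:appendix} contains the proofs of the lemmas of Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

All functions are real valued, $n\ge3$, and $q=2(n-1)/(n-2)$. We write $x=(x',x_n)$ and identify $\R^{n-1}$ with $\{x_n=0\}$. A \emph{disc} is an open ball in $\R^{n-1}$.

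\subsection{Quadratic forms and weighted eigenvalues}

Let $E,M$ be nonnegative symmetric bilinear forms on a vector space $H$. We abbreviate $E(u)=E(u,u)$ and $M(u)=M(u,u)$, and set
\[
\sigma_k(E,M)=\inf_V\max_{u\in V\setminus\{0\}}\frac{E(u)}{M(u)},\qquad k\ge0.
\]
The infimum runs over the subspaces $V\subset H$ of dimension $k+1$ on which $M$ is positive definite. The following standard criterion will be used repeatedly.

\begin{lemma}[Convergence of eigenvalues]\label{lem:minmax}
Let $(E,M)$ and $(E_j,M_j)$, $j\in\N$, be such pairs on $H$ and $H_j$, and let $\sigma_k(E,M)<\infty$. Assume the following.
\begin{enumerate}[(a)]
\item\label{it:a} There are a subspace $H_0\subset H$, dense for the seminorm $(E+M)^{1/2}$, and linear maps $R_j\colon H_0\to H_j$ with $E_j(R_ju)\to E(u)$ and $M_j(R_ju)\to M(u)$ for all $u\in H_0$.
\item\label{it:b} If $u_j^0,\dots,u_j^k\in H_j$ are given along a subsequence and $(E_j+M_j)(u_j^i)$ is bounded, then there are a further subsequence and $u^0,\dots,u^k\in H$ such that, for all $c\in\R^{k+1}$,
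\[
M_j\Big(\sum c_iu_j^i\Big)\to M\Big(\sum c_iu^i\Big),\qquad
E\Big(\sum c_iu^i\Big)\le\liminf_j E_j\Big(\sum c_iu_j^i\Big).
\]
\end{enumerate}
Then $\sigma_k(E_j,M_j)\to\sigma_k(E,M)$.
\end{lemma}

In our applications the $u^i$ are weak limits. These respect linear combinations, so it is enough to verify \ref{it:b} for a single sequence.

Let $G\subset\R^n$ be a smooth bounded domain and let $0\le w\in C(\partial G)$. On $H^1(G)$ we put
\[
E_G(u,v)=\int_G\nabla u\cdot\nabla v\,dx,\qquad M_w(u,v)=\int_{\partial G}(1+w)uv\,dS.
\]
We write $\sigma_k(G,w)=\sigma_k(E_G,M_w)$, so that $\sigma_k(G,0)=\sigma_k(G)$. The trace embedding $H^1(G)\to L^q(\partial G)$ and H\"older's inequality give
\begin{equation}\label{eq:formbound}
\Big|\int_{\partial G}huv\,dS\Big|\le C_G\norm{h}_{L^{n-1}(\partial G)}\norm{u}_{H^1(G)}\norm{v}_{H^1(G)}.
\end{equation}

\begin{lemma}\label{lem:weighted}
Let $G$ be a smooth bounded domain.
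\begin{enumerate}[(i)]
\item\label{it:cont} Each $\sigma_k(G,w)$ is continuous in $w$ with respect to the $L^{n-1}(\partial G)$ norm.
\item\label{it:ucp} If $w$ is smooth, then the eigenfunctions are smooth on $\overline G$, and their zero sets in $\partial G$ are nowhere dense in $\partial G$.
\item\label{it:der} Let $\lambda$ be an eigenvalue for the weight $w$, with $M_w$-orthonormal eigenbasis $u_1,\dots,u_d$, and let $h\in C(\partial G)$. For the weights $w+\theta h$, it continues to $d$ branches analytic near $\theta=0$. Their derivatives at $0$ are the eigenvalues of the matrix $\big(-\lambda\int_{\partial G}hu_iu_j\,dS\big)_{i,j}$. A simple eigenvalue is jointly analytic in any finite number of such parameters.
\end{enumerate}
\end{lemma}

\subsection{A model problem in the half-space}\label{sec:model}

Let $\HH=\{x_n<0\}$ and
\[
\cD=\{U\in L^{2n/(n-2)}(\HH):\nabla U\in L^2(\HH)\}.
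\]
This is a Hilbert space with the norm $\norm{\nabla U}_{L^2}$. The space $C_c^\infty(\overline\HH)$ is dense in it, and the trace maps it compactly into $L^2(B)$ for every disc $B$.

For each $n$ we fix a nonzero function $0\le b\in C_c^\infty(\R^{n-1})$. The problem
\[
\int_\HH\nabla U\cdot\nabla\Psi\,dx=\kappa\int_{\R^{n-1}}bU\Psi\,dx'\qquad\text{for all }\Psi\in\cD
\]
has eigenvalues $0<\kappa_1\le\kappa_2\le\dots\to\infty$. We multiply $b$ by a constant so that $\kappa_1=1$. For $0\le\mu<1$ there is then a unique $V_\mu\in\cD$ with
\begin{equation}\label{eq:Vmu}
\int_\HH\nabla V_\mu\cdot\nabla\Psi\,dx=\mu\int_{\R^{n-1}}b(1+V_\mu)\Psi\,dx'\qquad\text{for all }\Psi\in\cD.
\end{equation}
We set
\[
F(\mu)=\int_{\R^{n-1}}b(1+V_\mu)^2\,dx'.
\]

\begin{lemma}\label{lem:model}
We have $\kappa_2>1$. Moreover, $F(\mu)=\sum_{l\ge0}F_l\mu^l$ for $0\le\mu<1$, where $F_l>0$ for every $l$.
\end{lemma}

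\section{Homogenization and trace lemmas for rippled boundaries}\label{sec:ripples}

In this section $D\subset\R^n$ is a smooth bounded domain with a flat piece of boundary. More precisely, for some $0<R\le1/2$,
\begin{equation}\label{eq:flat}
D\cap Q=\HH\cap Q,\qquad Q=\{|x'|<2R,\ |x_n|<2R\}.
\end{equation}
If $f$ is continuous, supported in $\{|x'|<R\}$, and $0\le f(x')\le|x'|^2$, we let
\[
D_f=D\cup\{x:0\le x_n<f(x')\}.
\]
Inside $Q$ this domain is the subgraph of $f$. We also write
\[
J_g=\sqrt{1+|\nabla g|^2},\qquad
\norm{g}_\omega=\norm{g}_{L^\infty}+\sup_{x'\ne y'}\frac{|g(x')-g(y')|}{\omega(|x'-y'|)}.
\]

\begin{definition}\label{def:ripple}
Let $\eta>0$ and let $B$ be a disc.
\begin{enumerate}[(i)]
\item A \emph{weight of size $\eta$} on $B$ is a function $0\le w\in C_c(B)$ with
\[
\norm{w}_{L^{n-1}}<\eta,\qquad\norm{w}_{L^1}<|B|.
\]
\item Suppose that
\begin{equation}\label{eq:disc}
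\overline B\subset\{0<|x'|<\min(R,\eta)\}.
\end{equation}
A \emph{ripple of size $\eta$} on $B$ is a function $g\in C_c^\infty(B)$ such that, for some weight $w$ of size $\eta$ on $B$,
\[
0\le g(x')\le|x'|^2,\qquad\norm{g}_{L^\infty}\norm{J_g}_{L^\infty}<\eta,\qquad J_g\le2(1+w).
\]
\item A \emph{rippled domain} is a domain $G=D_f$, where $f$ is a finite, possibly empty, sum of ripples on discs with disjoint closures. The discs are regarded as part of the data. A disc is \emph{$\eta$-free} for $G$ if it satisfies \eqref{eq:disc} and its closure misses the closures of the discs of $G$.
\item An \emph{$\eta$-refinement} $G'$ of $G$ is a rippled domain obtained by adding to $G$ finitely many ripples of size $\eta$, possibly none. We let $d(G,G')$ be the sum of $\norm{g}_\omega$ over the added ripples.
\end{enumerate}
\end{definition}

A rippled domain is smooth. Its discs stay away from the origin, so it has $\eta$-free discs for every $\eta>0$. A free disc is a flat part of $\partial G$, and weights on it are extended by zero to $\partial G$.

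\begin{lemma}[Homogenization]\label{lem:homog}
Let $G$ be a rippled domain and let $w$ be a weight of size $\eta$ on an $\eta$-free disc $B$. There are $\eta$-refinements $G_j$ of $G$ such that $d(G,G_j)\to0$ and $\sigma_k(G_j)\to\sigma_k(G,w)$ for every $k$.
\end{lemma}

\begin{proof}
The function
\[
\Phi(a)=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+a^2\cos^2\theta}\,d\theta
\]
is an increasing homeomorphism $[0,\infty)\to[1,\infty)$. The integrand is at least $\sqrt{1+a^2}\,|\cos\theta|$, so $\sqrt{1+a^2}\le\frac\pi2\Phi(a)$. By mollifying $\Phi^{-1}(1+w)$, we find $0\le a\in C_c^\infty(B)$ for which $\widetilde w=\Phi(a)-1$ is uniformly as close to $w$ as we like. In particular we may assume $|\widetilde w-w|\le1/10$. For $\delta>0$ let
\[
g_\delta(x')=\delta\,a(x')\big(1+\sin(x_1/\delta)\big).
\]
Then $J_{g_\delta}=\sqrt{1+a^2\cos^2(x_1/\delta)}+O(\delta)$ uniformly. Hence, for small $\delta$,
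\[
J_{g_\delta}\le\tfrac\pi2(1+\widetilde w)+O(\delta)\le2(1+w),
\]
and $J_{g_\delta}\to1+\widetilde w$ weakly-$*$ in $L^\infty(B)$ as $\delta\to0$. Since $g_\delta=O(\delta)$ and $0\notin\overline B$, the function $g_\delta$ is a ripple of size $\eta$ for small $\delta$. From $|g_\delta(x')-g_\delta(y')|\le C\min(|x'-y'|,\delta)$ and \eqref{eq:omega} we get
\[
\norm{g_\delta}_\omega\le C\delta+C\sup_{0<t\le\delta}\frac t{\omega(t)}\to0.
\]

Let $G^\delta\supset G$ be the domain obtained by adding $g_\delta$. We apply Lemma~\ref{lem:minmax} to show that $\sigma_k(G^\delta)\to\sigma_k(G,\widetilde w)$. Note that
\begin{equation}\label{eq:massdelta}
\int_{\partial G^\delta}u^2\,dS=\int_{\partial G\setminus B}u^2\,dS+\int_Bu(x',g_\delta(x'))^2J_{g_\delta}\,dx'.
\end{equation}
For \ref{it:a}, take $H_0=C^\infty(\overline G)$, extend its elements linearly to $C^1(\R^n)$, and restrict to $G^\delta$. The energies converge because $|G^\delta\setminus G|\to0$. The boundary integrals converge by \eqref{eq:massdelta}.

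For \ref{it:b}, integration along vertical segments gives, for any ripple $g$ on $B$,
\begin{equation}\label{eq:vertical}
\int_B|u(x',g(x'))-u(x',0)|^2\,dx'\le\norm{g}_{L^\infty}\int_{\{0<x_n<g(x')\}}|\partial_nu|^2\,dx.
\end{equation}
Let $u_\delta\in H^1(G^\delta)$ have bounded energy and bounded boundary norm. By the Poincar\'e inequality with a boundary term on $\partial G\setminus B$, the restrictions to $G$ are bounded in $H^1(G)$. Along a subsequence they converge to some $u$, weakly in $H^1(G)$ and strongly in $L^2(\partial G)$. In particular $E_G(u)\le\liminf E_{G^\delta}(u_\delta)$. By \eqref{eq:vertical}, $u_\delta(\cdot,g_\delta)\to u(\cdot,0)$ in $L^2(B)$. Thus \eqref{eq:massdelta}, evaluated at $u_\delta$, tends to $M_{\widetilde w}(u)$.

Finally let $\widetilde w\to w$, use Lemma~\ref{lem:weighted}\ref{it:cont}, and choose a diagonal sequence.
\end{proof}

The slopes of the ripples will be unbounded. The next estimate does not depend on them.

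\begin{lemma}[Trace estimate]\label{lem:trace}
Let $g$ be a ripple of size $\eta$ on a disc $B$ of radius $\rho$. Let $\Gamma$ be its graph over $B$, and let $P=\{x'\in B,\ -\rho<x_n<g(x')\}$. Then, for all $u\in H^1(P)$,
\[
\int_\Gamma u^2\,dS\le C\eta\int_P|\nabla u|^2\,dx+12\int_Bu(x',0)^2\,dx',
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Write $u_0=u(\cdot,0)$ and let $\bar u$ be the mean of $u_0$ over $B$. The Poincar\'e and trace inequalities on $B\times(-\rho,0)$ give
\[
\norm{u_0-\bar u}_{L^q(B)}^2\le C\int_P|\nabla u|^2\,dx.
\]
Both sides scale like $\rho^{n-2}$, so $C$ depends only on $n$. With $w$ as in Definition~\ref{def:ripple}, it follows that
\[
\int_Bwu_0^2\le2\norm{w}_{L^{n-1}}\norm{u_0-\bar u}_{L^q(B)}^2+2\norm{w}_{L^1}\bar u^2
\le C\eta\int_P|\nabla u|^2+2\int_Bu_0^2.
\]
On the other hand, \eqref{eq:vertical} yields
\[
\int_\Gamma u^2\,dS\le2\int_BJ_gu_0^2+2\norm{g}_{L^\infty}\norm{J_g}_{L^\infty}\int_P|\nabla u|^2
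\le4\int_B(1+w)u_0^2+2\eta\int_P|\nabla u|^2.
\]
The two estimates together prove the lemma.
\end{proof}

\begin{lemma}[Infinitely many ripples]\label{lem:limit}
Let $g_\nu$, $\nu\in\N$, be ripples of sizes $\eta_\nu\to0$ on discs $B_\nu$ with disjoint closures. Put $f=\sum_\nu g_\nu$, $\Omega=D_f$ and $\Omega_j=D_{g_1+\dots+g_j}$. Then:
\begin{enumerate}[(i)]
\item $f$ is smooth away from the origin and differentiable at the origin, and
\[
0\le|\partial\Omega|-|\partial D|\le4\,|\{|x'|<R\}|;
\]
\item $\Omega$ is admissible;
\item $\sigma_k(\Omega_j)\to\sigma_k(\Omega)$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:disc}, the sum defining $f$ is locally finite away from the origin. The discs are disjoint, so $0\le f\le|x'|^2$. Also $\int_{B_\nu}J_{g_\nu}\le4|B_\nu|$. This proves (i).

Write $\Omega_\infty=\Omega$, and let $u\in H^1(\Omega_j)$ with $1\le j\le\infty$. The constants below do not depend on $j$. The set $\partial D\setminus\{(x',0):|x'|\le R\}$ belongs to every $\partial\Omega_j$. The Poincar\'e inequality with a boundary term on this set bounds $\norm{u}_{H^1(D)}^2$ by the right-hand side of \eqref{eq:coercive} for $\Omega_j$. Vertical integration gives
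\[
\int_{\Omega_j\setminus D}u^2\,dx\le2\int_{|x'|<R}u(x',0)^2\,dx'+2\int_{\Omega_j}|\nabla u|^2\,dx.
\]
Hence \eqref{eq:coercive} holds on all the domains $\Omega_j$ with a single constant.

For finite $K\le j$, let $T_{j,K}$ be the part of $\partial\Omega_j\cap Q$ lying over $\bigcup_{\nu>K}B_\nu$, and let $\bar\eta_K=\sup_{\nu>K}\eta_\nu$. We sum Lemma~\ref{lem:trace} over $K<\nu\le j$, noting that the regions $P$ are disjoint. Over the remaining discs the boundary is flat. By \eqref{eq:disc},
\begin{equation}\label{eq:tail}
\begin{split}
\int_{T_{j,K}}u^2\,dS
&\le C\bar\eta_K\int_{\Omega_j}|\nabla u|^2\,dx+12\int_{|x'|<\min(R,\bar\eta_K)}u(x',0)^2\,dx'\\
&\le C\bar\eta_K\norm{u}_{H^1(\Omega_j)}^2.
\end{split}
\end{equation}
The last step is \eqref{eq:formbound} on $D$, with $h$ the indicator function of a disc.

The complement $S_K=\partial\Omega_j\setminus T_{j,K}$ does not depend on $j\ge K$ and is contained in $\partial\Omega_K$. The trace on $S_K$ factors through $H^1(\Omega_K)$, so it is compact. Since $\bar\eta_K\to0$, estimate \eqref{eq:tail} with $j=\infty$ shows that the trace $H^1(\Omega)\to L^2(\partial\Omega)$ is a norm limit of compact operators. This proves (ii).

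For (iii) we use Lemma~\ref{lem:minmax}. The domains $\Omega_j$ increase to $\Omega$. Condition \ref{it:a} holds with $H_0=H^1(\Omega)$ and $R_ju=u|_{\Omega_j}$, by monotone convergence and \eqref{eq:tail}. In \ref{it:b}, the norms $\norm{u_j}_{H^1(\Omega_j)}$ are bounded by the uniform version of \eqref{eq:coercive}. A diagonal subsequence converges weakly in each $H^1(\Omega_K)$ to a function $u\in H^1(\Omega)$, and $\int_\Omega|\nabla u|^2\le\liminf\int_{\Omega_j}|\nabla u_j|^2$. The traces converge in $L^2(S_K)$ for every $K$. By \eqref{eq:tail}, it follows that $\int_{\partial\Omega_j}u_j^2\to\int_{\partial\Omega}u^2$.
\end{proof}

\section{Concentrating weights}\label{sec:weights}

Throughout this section $G$ is a rippled domain and $B$ is a free disc. Near each point of $B$ the domain $G$ coincides with $\HH$. For $z\in B$ and small $r>0$ we put
\[
b_{z,r}(x')=r^{-1}b\big((x'-z)/r\big)\in C_c^\infty(B).
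\]
With $q'=2(n-1)/n$ the exponent dual to $q$, scaling gives
\begin{equation}\label{eq:scaling}
\norm{b_{z,r}}_{L^{n-1}}=\norm{b}_{L^{n-1}},\qquad
\norm{b_{z,r}}_{L^{q'}}=Cr^{(n-2)/2},\qquad
\norm{b_{z,r}}_{L^1}=C'r^{n-2}.
\end{equation}

\subsection{Inserting eigenvalues}

We write $\sigma(G,w)=(\sigma_k(G,w))_{k\ge1}$, $\sigma(G)=\sigma(G,0)$ and $\kappa=(\kappa_k)_{k\ge1}$. If $s,s'$ are nondecreasing sequences, then $s\sqcup s'$ is the sequence whose $k$-th term is the $k$-th smallest of $s_1,\dots,s_k,s_1',\dots,s_k'$. This operation is continuous for termwise convergence.

\begin{lemma}\label{lem:insert}
For $t>0$ and $z\in B$ we have, termwise,
\[
\sigma(G,t^{-1}b_{z,r})\to\sigma(G)\sqcup t\kappa\qquad\text{as }r\to0.
\]
\end{lemma}

\begin{proof}
On $H=H^1(G)\oplus\cD$ consider the quadratic forms
\[
E(u\oplus U)=E_G(u)+\int_\HH|\nabla U|^2,\qquad
M(u\oplus U)=\int_{\partial G}u^2+t^{-1}\int_{\R^{n-1}}bU^2.
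\]
Their positive min--max values form the sequence $\sigma(G)\sqcup t\kappa$. We check the hypotheses of Lemma~\ref{lem:minmax}.

For $u\in C^\infty(\overline G)$ and $U\in C_c^\infty(\overline\HH)$, let
\[
R_r(u\oplus U)=u+r^{(2-n)/2}U\big((\cdot-z)/r\big).
\]
The second term has energy $\int_\HH|\nabla U|^2$. Its energy product with $u$ is $O(r^{n/2})$, and its norm in $L^2(\partial G)$ is $O(r^{1/2})$. Moreover
\[
\int b_{z,r}\,R_r(u\oplus U)^2\,dx'=\int b(y')\big(r^{(n-2)/2}u(z+ry')+U(y')\big)^2\,dy'\to\int bU^2.
\]
This proves \ref{it:a}.

For \ref{it:b}, let $u_r$ be bounded in $H^1(G)$ and set $U_r(y)=r^{(n-2)/2}u_r(z+ry)$. This rescaling preserves the $L^2$ norm of the gradient and the $L^{2n/(n-2)}$ norm. Along a subsequence, therefore, $u_r\rightharpoonup u$ in $H^1(G)$, and $U_r$ converges weakly in $H^1$ of every half-ball to some $U\in\cD$. By compactness of the traces,
\[
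\int_{\partial G}(1+t^{-1}b_{z,r})u_r^2=\int_{\partial G}u_r^2+t^{-1}\int bU_r^2\to M(u\oplus U).
\]
For fixed $T,\delta>0$ and small $r$, the sets $B(z,Tr)$ and $G\setminus B(z,\delta)$ are disjoint. Hence
\[
\int_{G\setminus B(z,\delta)}|\nabla u|^2+\int_{\HH\cap B(0,T)}|\nabla U|^2\le\liminf E_G(u_r).
\]
Letting $T\to\infty$ and $\delta\to0$ gives \ref{it:b}.
\end{proof}

\subsection{Moving eigenvalues independently}

Lemmas~\ref{lem:homog} and~\ref{lem:insert} are only approximate. The next lemma leaves room to correct the resulting errors later.

\begin{lemma}\label{lem:open}
Let $m\ge1$ satisfy $\sigma_m(G)<\sigma_{m+1}(G)$, and let $\eta>0$. Then the set
\[
\big\{(\sigma_1(G,w),\dots,\sigma_m(G,w)):w\text{ is a weight of size }\eta\text{ on }B\big\}
\]
has nonempty interior in $\R^m$.
\end{lemma}

\begin{proof}
\emph{Step 1: simple eigenvalues.} Let $w$ be a smooth weight of size $\eta$ with $\sigma_m(G,w)<\sigma_{m+1}(G,w)$, for instance $w=0$. Suppose that one of the first $m$ positive eigenvalues is multiple, and let $u,v$ be two members of an $M_w$-orthonormal basis of its eigenspace. By Lemma~\ref{lem:weighted}\ref{it:ucp}, $uv$ does not vanish identically on $B$. Choose $0\le h\in C_c^\infty(B)$ with $\int huv\ne0$. The matrix in Lemma~\ref{lem:weighted}\ref{it:der} is then not a multiple of the identity. For small $\theta>0$, the weight $w+\theta h$ still has size $\eta$, keeps the existing gaps among $\sigma_0,\dots,\sigma_{m+1}$, and opens a new one.

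After finitely many repetitions we obtain a smooth weight $w_0$ of size $\eta$ for which the eigenvalues $\lambda_k=\sigma_k(G,w_0)$, $1\le k\le m$, are simple. Write $E=E_G$ and $M=M_{w_0}$, and let $u_k$ be corresponding eigenfunctions with $M(u_k)=1$.

\smallskip
\emph{Step 2: choice of parameters.} Let $0<\tau_0<\min(1,1/\lambda_m)$. It will be taken small, depending only on $G,w_0,m$ and $\eta$. The vectors $(F(\tau\lambda_k))_{k=1}^m$, $0<\tau<\tau_0$, span $\R^m$. Indeed, if $\sum_kc_kF(\tau\lambda_k)=0$ for all these $\tau$, then Lemma~\ref{lem:model} gives $\sum_kc_k\lambda_k^l=0$ for all $l\ge0$. Since the $\lambda_k$ are distinct, $c=0$.

Choose $\tau_1,\dots,\tau_m\in(0,\tau_0)$ such that $(F(\tau_j\lambda_k))_{k,j}$ is invertible. By Lemma~\ref{lem:weighted}\ref{it:ucp}, there is a point of $B$ at which none of $u_1,\dots,u_m$ vanishes. For distinct points $z_1,\dots,z_m\in B$ close enough to it, the matrix
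\begin{equation}\label{eq:matrix}
\big(u_k(z_j)^2F(\tau_j\lambda_k)\big)_{k,j=1}^m
\end{equation}
is invertible. Put
\[
h_r=\sum_{j=1}^m\tau_jb_{z_j,r},\qquad w_r=w_0+h_r,\qquad\lambda_k^r=\sigma_k(G,w_r).
\]
By \eqref{eq:scaling}, $\norm{h_r}_{L^{n-1}}\le m\tau_0\norm{b}_{L^{n-1}}$ and $\norm{h_r}_{L^1}\to0$. So $w_r$ has size $\eta$ if $\tau_0$ and then $r$ are small. By Lemma~\ref{lem:weighted}\ref{it:cont}, $|\lambda_k^r-\lambda_k|\le\gamma(\tau_0)$ for $k\le m$, where $\gamma(\tau_0)\to0$ as $\tau_0\to0$, independently of $r$, the $\tau_j$ and the $z_j$. For the same reason, $\lambda_1^r,\dots,\lambda_m^r$ are simple if $\tau_0$ is small.

\smallskip
\emph{Step 3: the eigenfunctions at scale $r$.} Fix $k\le m$ and drop this index. Write an eigenfunction for $\lambda^r$ as $u^r=cu+v_r$, where $v_r$ belongs to $X=\{\phi\in H^1(G):M(\phi,u)=0\}$. For all $\phi\in H^1(G)$,
\begin{equation}\label{eq:v}
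E(v_r,\phi)-\lambda M(v_r,\phi)=(\lambda^r-\lambda)M(u^r,\phi)+\lambda^r\int h_ru^r\phi\,dx'.
\end{equation}
Since $\lambda$ is simple, the Fredholm alternative shows that $E-\lambda M$ defines an isomorphism $X\to X^*$. For $\phi\in X$ we have $M(u^r,\phi)=M(v_r,\phi)$. Using \eqref{eq:formbound}, \eqref{eq:scaling} and the boundedness of $u$, we obtain
\[
\norm{v_r}_{H^1}\le C\big(\gamma(\tau_0)+\tau_0\big)\norm{v_r}_{H^1}+C|c|\,r^{(n-2)/2},
\]
where $C$ depends only on $G,w_0$ and $m$. We take $\tau_0$ so small that the first term on the right can be absorbed. Then $c\ne0$, and we normalize $c=1$. Taking also $\phi=u$ in \eqref{eq:v}, we find
\begin{equation}\label{eq:rates}
\norm{v_r}_{H^1}\le Cr^{(n-2)/2},\qquad
\lambda^r-\lambda=-\lambda^r\int h_r(u+v_r)u\,dx'=O(r^{n-2}).
\end{equation}

Fix $j$ and let $W_r(y)=v_r(z_j+ry)$. By \eqref{eq:rates}, $\nabla W_r$ is bounded in $L^2$ and $W_r$ is bounded in $L^{2n/(n-2)}$. Along a subsequence, $W_r$ converges to some $W\in\cD$, weakly in $H^1$ of every half-ball, and the traces converge in $L^2_{\mathrm{loc}}$. For $\Psi\in C_c^\infty(\overline\HH)$, insert $\phi=r^{2-n}\Psi((\cdot-z_j)/r)$ in \eqref{eq:v}. The terms containing $M$ are $O(r)$, and in the limit
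\[
\int_\HH\nabla W\cdot\nabla\Psi\,dy=\tau_j\lambda\int_{\R^{n-1}}b\,(u(z_j)+W)\Psi\,dy'.
\]
Since $\tau_j\lambda<1$, comparison with \eqref{eq:Vmu} gives $W=u(z_j)V_{\tau_j\lambda}$. The limit does not depend on the subsequence. Restoring the index $k$, we conclude that
\begin{equation}\label{eq:entries}
r^{2-n}\int b_{z_j,r}(u_k^r)^2\,dx'\to u_k(z_j)^2F(\tau_j\lambda_k)\qquad\text{as }r\to0.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} For fixed $r$, regard $\lambda_1^r,\dots,\lambda_m^r$ as functions of $\tau_1,\dots,\tau_m$. By Lemma~\ref{lem:weighted}\ref{it:der}, they are analytic near the chosen values, and
\[
\frac{\partial\lambda_k^r}{\partial\tau_j}=-\frac{\lambda_k^r}{M_{w_r}(u_k^r)}\int b_{z_j,r}(u_k^r)^2\,dx'.
\]
By \eqref{eq:entries}, this Jacobian matrix converges to \eqref{eq:matrix} after each row is multiplied by a nonzero number. It is therefore invertible for small $r$. The weight $w_r$ keeps size $\eta$ under small changes of the $\tau_j$, so the inverse function theorem completes the proof.
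\end{proof}

\section{Isospectral domains}\label{sec:main}

We now work with several base domains satisfying \eqref{eq:flat}, possibly of different dimensions. Among the finitely many dimensions involved, let $\kappa_*>1$ be the smallest value of $\kappa_2$, and let $c_*$ be the largest value of $\norm{b}_{L^{n-1}}$.

\subsection{Matching lemma}

For a rippled domain $G$ and $\eta>0$, let $\cS_\eta(G)$ be the set of sequences $s=(s_k)_{k\ge1}$ for which there are $\eta$-refinements $G_j$ of $G$ with
\[
d(G,G_j)\to0\qquad\text{and}\qquad\sigma(G_j)\to s\ \text{ termwise}.
\]

\begin{lemma}\label{lem:reach}
Let $G$ be a rippled domain and let $\eta>0$.
\begin{enumerate}[(i)]
\item\label{it:r1} If $w$ is a weight of size $\eta$ on an $\eta$-free disc, then $\sigma(G,w)\in\cS_\eta(G)$.
\item\label{it:r2} If $s\in\cS_\eta(G)$ and $t>c_*/\eta$, then $s\sqcup t\kappa\in\cS_\eta(G)$.
\end{enumerate}
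\end{lemma}

\begin{proof}
Part \ref{it:r1} is Lemma~\ref{lem:homog}. For \ref{it:r2}, let $G_j$ be as in the definition of $\cS_\eta(G)$, and take a point $z$ in an $\eta$-free disc for $G_j$. By \eqref{eq:scaling}, $t^{-1}b_{z,r}$ is a weight of size $\eta$ for small $r$. Lemmas~\ref{lem:insert} and~\ref{lem:homog} give an $\eta$-refinement $G_j'$ of $G_j$ with $d(G_j,G_j')<1/j$, such that the first $j$ terms of $\sigma(G_j')$ and of $\sigma(G_j)\sqcup t\kappa$ differ by less than $1/j$. Then $G_j'$ is an $\eta$-refinement of $G$, $d(G,G_j')\to0$, and $\sigma(G_j')\to s\sqcup t\kappa$.
\end{proof}

\begin{definition}\label{def:matched}
Let $\Lambda,\eta>0$. A finite list $G_1,\dots,G_A$ of rippled domains, with repetitions allowed, is \emph{$(\Lambda,\eta)$-matched} if there are $m\ge0$ and a nonempty open set
\[
U\subset\{y\in\R^m:0<y_1<\dots<y_m<\Lambda\}
\]
with the following property. For every $\alpha\in\{1,\dots,A\}$ and every $y\in U$, some $s\in\cS_\eta(G_\alpha)$ satisfies
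\[
(s_1,\dots,s_m)=y,\qquad s_{m+1}>\Lambda.
\]
Here $\R^0$ is a single point.
\end{definition}

\begin{lemma}[Matching]\label{lem:match}
Let $G_1,\dots,G_A$ be $(\Lambda,\eta)$-matched and let $\delta>0$. Then there are $\eta$-refinements $G_\alpha'\ne G_\alpha$ of the $G_\alpha$, with pairwise different volumes, such that:
\begin{enumerate}[(i)]
\item\label{it:m1} $d(G_\alpha,G_\alpha')<\delta$ for all $\alpha$;
\item\label{it:m2} $\big|\min(\sigma_k(G_\alpha'),\Lambda)-\min(\sigma_k(G_\beta'),\Lambda)\big|<\delta$ for all $k,\alpha,\beta$;
\item\label{it:m3} $G_1',\dots,G_A'$ is $(\Lambda',c_*/\Lambda)$-matched for some $\Lambda'>\sqrt{\kappa_*}\,\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ and $U$ be as in Definition~\ref{def:matched}. We shrink $U$ so that its diameter is less than $\delta$, and put
\[
\eta'=c_*/\Lambda,\qquad U_0=U,\qquad I_0=(\sqrt{\kappa_*}\,\Lambda,\ \kappa_*\Lambda).
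\]
We treat $\alpha=1,\dots,A$ in turn. At each turn we construct $G_\alpha'$, a nonempty open set $U_\alpha\subset U_{\alpha-1}$, and a nonempty open interval $I_\alpha\subset I_{\alpha-1}$.

Since $U_{\alpha-1}$ is a nonempty open subset of $U$, there is an $\eta$-refinement $G_\alpha'$ of $G_\alpha$ with
\begin{equation}\label{eq:choice}
d(G_\alpha,G_\alpha')<\delta,\qquad(\sigma_k(G_\alpha'))_{k=1}^m\in U_{\alpha-1},\qquad\sigma_{m+1}(G_\alpha')>\Lambda.
\end{equation}
Let $g\ge0$ be a nonzero smooth function supported in an $\eta$-free disc for $G_\alpha'$. For small $\theta>0$, the function $\theta g$ is a ripple of size $\eta$, with $w=0$. Adding it preserves \eqref{eq:choice}, because it changes the domain by a diffeomorphism that is $C^1$-close to the identity. The volume increases strictly with $\theta$. We may thus assume that $G_\alpha'\ne G_\alpha$ and that $|G_\alpha'|\ne|G_\beta'|$ for $\beta<\alpha$.

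Choose $I_\alpha\subset I_{\alpha-1}$ whose closure contains no eigenvalue of $G_\alpha'$. Let $m+l_\alpha$ be the number of positive eigenvalues of $G_\alpha'$ below $I_\alpha$, so that $l_\alpha\ge0$. Fix an $\eta'$-free disc for $G_\alpha'$. By Lemma~\ref{lem:weighted}\ref{it:cont}, there is $0<\eta''\le\eta'$ such that every weight $w$ of size $\eta''$ on this disc satisfies
\[
(\sigma_k(G_\alpha',w))_{k=1}^{m+l_\alpha}\in U_{\alpha-1}\times(\Lambda,\inf I_\alpha)^{l_\alpha},\qquad
\sigma_{m+l_\alpha+1}(G_\alpha',w)>\sup I_\alpha.
\]
By Lemma~\ref{lem:open}, the set of these vectors contains a product $U_\alpha\times Z_\alpha$ of nonempty open sets
\[
U_\alpha\subset U_{\alpha-1},\qquad Z_\alpha\subset(\Lambda,\inf I_\alpha)^{l_\alpha}.
\]
(If $m+l_\alpha=0$, this is trivial.) Lemma~\ref{lem:reach}\ref{it:r1} now gives the following.
\begin{equation}\label{eq:own}
\begin{gathered}
\text{Every }(y,\zeta_\alpha)\in U_\alpha\times Z_\alpha\text{ is the initial segment of a sequence}\\
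\text{in }\cS_{\eta'}(G_\alpha')\text{ whose next term exceeds }\sup I_\alpha.
\end{gathered}
\end{equation}
This completes the turn of $\alpha$.

Statements \ref{it:m1} and \ref{it:m2} follow from \eqref{eq:choice}. To prove \ref{it:m3}, pick $\Lambda'\in I_A$ and let
\[
\xi=(y,\zeta_1,\dots,\zeta_A)\in U_A\times Z_1\times\dots\times Z_A.
\]
Fix $\alpha$, and start from the sequence that \eqref{eq:own} provides for $(y,\zeta_\alpha)$. Every entry $t$ of a vector $\zeta_\beta$ satisfies
\[
c_*/\eta'=\Lambda<t<\Lambda',\qquad t\kappa_2>\kappa_*\Lambda>\Lambda'.
\]
So Lemma~\ref{lem:reach}\ref{it:r2} applies to $t$. Since $\kappa_1=1$, it inserts the term $t$ and no other term in $[0,\Lambda']$. We apply it successively to all entries of all $\zeta_\beta$ with $\beta\ne\alpha$. The result is a sequence in $\cS_{\eta'}(G_\alpha')$ whose terms in $[0,\Lambda']$ are exactly the entries of $\xi$, arranged in increasing order. This description does not depend on $\alpha$.

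The nonempty open set $U_A\times Z_1\times\dots\times Z_A$ contains a ball on which the entries of $\xi$ are pairwise different. A single permutation of the coordinates sorts all points of this ball. Its image is an open set as required in Definition~\ref{def:matched} for $(\Lambda',\eta')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first flatten the boundaries. In Cartesian coordinates centered at $p_i$, the domain $D_i$ is locally the subgraph of a smooth function $\varphi$ with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Let $\chi\in C_c^\infty(\R^{n_i-1})$ equal $1$ near the origin, and replace $\varphi$ by $(1-\chi(\cdot/\rho))\varphi$. For small $\rho$, this changes $D_i$ by a diffeomorphism supported in $B(p_i,\eps)$, and it changes the area by less than $\eps/2$. We keep the name $D_i$ for the new domain. It satisfies \eqref{eq:flat}, and we take $R$ so small that $\overline Q\subset B(p_i,\eps)$ and $4|\{|x'|<R\}|<\eps/2$.

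Next we construct generations of rippled domains. Generation $0$ is the list $D_1,\dots,D_N$. Choose $0<\Lambda_0<\min_i\sigma_1(D_i)$ and $\eta_0=1$. Then generation $0$ is $(\Lambda_0,\eta_0)$-matched, with $m=0$.

Suppose that generation $j$ has been constructed and is $(\Lambda_j,\eta_j)$-matched. Let $v_0=1$. For $j\ge1$, let $v_j>0$ be the least difference between the volumes of two members of generation $j$. Put
\[
\delta_j=2^{-j-2}\min(v_0,\dots,v_j).
\]
List every member of generation $j$ twice. The longer list is still $(\Lambda_j,\eta_j)$-matched, and we apply Lemma~\ref{lem:match} to it with $\delta=\delta_j$. The resulting domains form generation $j+1$. Thus every domain has two children, and generation $j+1$ is $(\Lambda_{j+1},\eta_{j+1})$-matched with
\[
\Lambda_{j+1}>\sqrt{\kappa_*}\,\Lambda_j,\qquad\eta_{j+1}=c_*/\Lambda_j.
\]
In particular $\Lambda_j\to\infty$ and $\eta_j\to0$.

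Consider a line of descent $D_i=G^0\subset G^1\subset G^2\subset\cdots$. The passage from $G^j$ to $G^{j+1}$ adds finitely many ripples of size $\eta_j$, and at least one. Hence Lemma~\ref{lem:limit} applies to $\Omega=\bigcup_jG^j=(D_i)_f$. We let $\mathcal F_i$ be the family of all domains obtained in this way from $D_i$.

By Lemma~\ref{lem:limit}, each $\Omega\in\mathcal F_i$ is admissible and satisfies the area bound in \ref{it:close}. Since $\norm{f}_\omega\le\sum_j\delta_j<1$, it satisfies \ref{it:reg}. As $0\le f\le R^2<2R$, the map
\[
(x',x_n)\mapsto\Big(x',\ x_n+f(x')\max\big(0,1-\tfrac{|x_n|}{2R}\big)\Big)
\]
is a homeomorphism of $\R^{n_i}$. It is the identity outside $Q$ and takes $D_i$ to $\Omega$. This proves \ref{it:close}.

Let $(G^j)$ and $(\widetilde G^j)$ be any two lines of descent, possibly starting from different base domains, with limits $\Omega$ and $\widetilde\Omega$. By Lemma~\ref{lem:match}\ref{it:m2},
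\[
\big|\min(\sigma_k(G^{j+1}),\Lambda_j)-\min(\sigma_k(\widetilde G^{j+1}),\Lambda_j)\big|<\delta_j.
\]
For fixed $k$, Lemma~\ref{lem:limit} shows that $\sigma_k(G^{j+1})$ and $\sigma_k(\widetilde G^{j+1})$ converge to the finite limits $\sigma_k(\Omega)$ and $\sigma_k(\widetilde\Omega)$. Since $\Lambda_j\to\infty$ and $\delta_j\to0$, these limits are equal. This proves \ref{it:spec}.

Finally, two different lines of descent from $D_i$ pass through different members of some generation $j\ge1$. The volumes of these members differ by at least $v_j$. Every disc has measure at most $1$, because $R\le1/2$. So the volume gained along either line after generation $j$ lies between $0$ and $\sum_{l\ge j}\delta_l\le v_j/2$. The two limit domains therefore have different volumes. There are continuum many lines of descent from $D_i$, and the theorem follows.
\end{proof}

\section{Optimality of the modulus of continuity}\label{sec:optimal}

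\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Let $D_1,D_2\subset\R^n$ be balls of radii $1$ and $2$, and let $2\eps<|\partial D_2|-|\partial D_1|$. Suppose that $\Omega_1,\Omega_2$ satisfy \ref{it:close} and \ref{it:reg} of Theorem~\ref{thm:main} with $\omega(t)=t$. Then both have connected Lipschitz boundaries, and $|\partial\Omega_1|<|\partial\Omega_2|$. By Theorem~\ref{thm:weyl} their counting functions have different asymptotics, so \ref{it:spec} cannot hold for both.
\end{proof}

\appendix

\section{Proofs of the preliminary lemmas}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:minmax}]
By density, the infimum defining $\sigma_k(E,M)$ may be restricted to subspaces $V\subset H_0$. For such $V$, condition \ref{it:a} and polarization show that the Gram matrices of $E_j$ and $M_j$ on the image of a basis of $V$ converge to those of $E$ and $M$. Hence $\limsup\sigma_k(E_j,M_j)\le\sigma_k(E,M)$.

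Now pass to a subsequence along which $\sigma_k(E_j,M_j)$ tends to its lower limit $\ell$. Choose $M_j$-orthonormal vectors $u_j^0,\dots,u_j^k$ such that $E_j\le(\sigma_k(E_j,M_j)+1/j)M_j$ on their span. The vectors $u^0,\dots,u^k$ given by \ref{it:b} are $M$-orthonormal, and $E\le\ell M$ on their span. Thus $\sigma_k(E,M)\le\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
Part \ref{it:cont} follows from Lemma~\ref{lem:minmax} with $R_j$ the identity, using \eqref{eq:formbound} and the compactness of the trace.

In \ref{it:ucp}, smoothness is elliptic regularity for the boundary condition $\partial_\nu u=\lambda(1+w)u$. If $u$ vanishes on a nonempty open part of $\partial G$, then so does $\partial_\nu u$. The extension of $u$ by zero across this part is harmonic and vanishes on an open set. Hence $u=0$.

For \ref{it:der}, let $K_\theta$ and $L_\theta$ be the operators on $H^1(G)$ representing $M_{w+\theta h}$ and $E_G+M_{w+\theta h}$. For small $\theta$, the operators $L_\theta^{-1/2}K_\theta L_\theta^{-1/2}$ form an analytic family of compact self-adjoint operators. Their nonzero eigenvalues are the numbers $(1+\sigma_k)^{-1}$. By Rellich's theorem \cite[Chapter~VII]{Kato}, an isolated eigenvalue of finite multiplicity of such a family continues to analytic branches with analytic orthonormal eigenvectors. We thus obtain analytic $\lambda_i(\theta)$ and $M_{w+\theta h}$-orthonormal $e_i(\theta)$ with
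\[
E_G(e_i(\theta),\phi)=\lambda_i(\theta)M_{w+\theta h}(e_i(\theta),\phi),\qquad\phi\in H^1(G).
\]
Differentiating at $\theta=0$ and taking $\phi=e_j(0)$ gives
\[
\lambda_i'(0)\,\delta_{ij}=-\lambda\int_{\partial G}h\,e_i(0)e_j(0)\,dS.
\]
An orthogonal change of basis yields the stated formula. For a simple eigenvalue, joint analyticity follows from that of its rank one Riesz projection.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
If $U$ is an eigenfunction for $\kappa_1$, then $|U|$ also minimizes the Rayleigh quotient. So $|U|$ is harmonic in $\HH$, and it is positive there by the strong maximum principle. An eigenspace of dimension at least two would contain a nonzero function vanishing at a given point of $\HH$. Hence $\kappa_2>\kappa_1=1$.

Define $T\colon\cD\to L^2(\R^{n-1})$ by $TU=\sqrt b\,U(\cdot,0)$, and let $S=TT^*$. Then $S\ge0$ and $\norm{S}=1/\kappa_1=1$. Put $\psi=\sqrt b\,(1+V_\mu)$. Equation \eqref{eq:Vmu} reads $V_\mu=\mu T^*\psi$, so $\psi=\sqrt b+\mu S\psi$. Therefore
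\[
F(\mu)=\big\|(1-\mu S)^{-1}\sqrt b\,\big\|_{L^2}^2=\sum_{l\ge0}(l+1)\big\langle S^l\sqrt b,\sqrt b\,\big\rangle\,\mu^l.
\]
The functional $\Psi\mapsto\int b\Psi$ does not vanish on $\cD$, so $T^*\sqrt b\ne0$. Thus $\sqrt b$ is not in the kernel of $S$. By the spectral theorem, $\langle S^l\sqrt b,\sqrt b\,\rangle>0$ for every $l\ge0$.
\end{proof}

\begin{thebibliography}{CGGS24}

\bibitem[BN21]{BN}
D.~Bucur and M.~Nahon.
\newblock Stability and instability issues of the Weinstock inequality.
\newblock {\em Trans. Amer. Math. Soc.}, 374, 2021.

\bibitem[CdV87]{CdV}
Y.~Colin de Verdi\`ere.
\newblock Construction de laplaciens dont une partie finie du spectre est donn\'ee.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 20, 1987.

\bibitem[CES03]{CE}
B.~Colbois and A.~El~Soufi.
\newblock Extremal eigenvalues of the Laplacian in a conformal class of metrics: the `conformal spectrum'.
\newblock {\em Ann. Global Anal. Geom.}, 24, 2003.

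\bibitem[CGGS24]{CGGS}
B.~Colbois, A.~Girouard, C.~Gordon, and D.~Sher.
\newblock Some recent developments on the Steklov eigenvalue problem.
\newblock {\em Rev. Mat. Complut.}, 37, 2024.

\bibitem[FL22]{FL}
A.~Ferrero and P.~D. Lamberti.
\newblock Spectral stability of the Steklov problem.
\newblock {\em Nonlinear Anal.}, 222, 2022.

\bibitem[GHW21]{GHW}
C.~Gordon, P.~Herbrich, and D.~Webb.
\newblock Steklov and Robin isospectral manifolds.
\newblock {\em J. Spectr. Theory}, 11, 2021.

\bibitem[GP17]{GP}
A.~Girouard and I.~Polterovich.
\newblock Spectral geometry of the Steklov problem.
\newblock {\em J. Spectr. Theory}, 7, 2017.

\bibitem[GPPS14]{GPPS}
A.~Girouard, L.~Parnovski, I.~Polterovich, and D.~A. Sher.
\newblock The Steklov spectrum of surfaces: asymptotics and invariants.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 157, 2014.

\bibitem[GWW92]{GWW}
C.~Gordon, D.~Webb, and S.~Wolpert.
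\newblock Isospectral plane domains and surfaces via Riemannian orbifolds.
\newblock {\em Invent. Math.}, 110, 1992.

\bibitem[HSS91]{HSS}
R.~Hempel, L.~A. Seco, and B.~Simon.
\newblock The essential spectrum of Neumann Laplacians on some bounded singular domains.
\newblock {\em J. Funct. Anal.}, 102, 1991.

\bibitem[HST26]{HST}
T.~Hu, J.~Shi, and Q.~Tang.
\newblock Strictly convex Steklov-isospectral plane domains.
\newblock Preprint, arXiv:2608.10557, 2026.

\bibitem[Jam14]{Jam}
P.~Jammes.
\newblock Prescription du spectre de Steklov dans une classe conforme.
\newblock {\em Anal. PDE}, 7, 2014.

\bibitem[Kac66]{Kac}
M.~Kac.
\newblock Can one hear the shape of a drum?
\newblock {\em Amer. Math. Monthly}, 73, 1966.

\bibitem[Kat76]{Kato}
T.~Kato.
\newblock {\em Perturbation theory for linear operators}.
\newblock Springer, second edition, 1976.

\bibitem[KL24]{KL}
M.~Karpukhin and J.~Lagac\'e.
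\newblock Flexibility of Steklov eigenvalues via boundary homogenisation.
\newblock {\em Ann. Math. Qu\'e.}, 48, 2024.

\bibitem[KLP23]{KLP}
M.~Karpukhin, J.~Lagac\'e, and I.~Polterovich.
\newblock Weyl's law for the Steklov problem on surfaces with rough boundary.
\newblock {\em Arch. Ration. Mech. Anal.}, 247, 2023.

\bibitem[PS10]{PrS}
Y.~Privat and M.~Sigalotti.
\newblock The squares of the Laplacian-Dirichlet eigenfunctions are generically linearly independent.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 16, 2010.

\bibitem[PS15]{PS}
I.~Polterovich and D.~A. Sher.
\newblock Heat invariants of the Steklov problem.
\newblock {\em J. Geom. Anal.}, 25, 2015.

\bibitem[Roz23]{Roz}
G.~Rozenblum.
\newblock Weyl asymptotics for Poincar\'e--Steklov eigenvalues in a domain with Lipschitz boundary.
\newblock {\em J. Spectr. Theory}, 13, 2023.

\bibitem[Uhl76]{Uhl}
K.~Uhlenbeck.
\newblock Generic properties of eigenfunctions.
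\newblock {\em Amer. J. Math.}, 98, 1976.

\end{thebibliography}

\end{document}
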